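\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}

\title{\bf A pigeonhole proof of convergence to an end for random walks on Schreier graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let a finitely generated group act transitively on a set. Stankov proved that a transient random walk on the Schreier graph, induced by a measure with a finite first moment, converges to an end almost surely. We derive this theorem from the pigeonhole principle and the first Borel--Cantelli lemma. The proof uses no Green function, no reversed walk and no Markov property. As a result it applies unchanged when the increments are only assumed to be stationary.
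\end{abstract}

\section{Introduction}

Let $G$ be a finitely generated group with a transitive right action on a set $X$, and let $S$ generate $G$. Joining $x$ to $x.s$ for all $x\in X$ and $s\in S$ gives the Schreier graph $\Gamma$. A probability measure $\mu$ on $G$ induces a random walk on $\Gamma$, which moves from $x$ to $x.g$ with $g$ drawn according to $\mu$. This walk converges to an end if, whichever finite set of vertices is deleted, it eventually settles in one component of what remains (see Definition~\ref{end}). The purpose of this note is to give a simpler proof of the following result.

\begin{thm}[{Stankov~\cite[Theorem~1.1]{stankov}}]\label{main}
Let $\Gamma$ be a Schreier graph of a transitive action of a finitely generated group $G$, and let $\mu$ be a probability measure on $G$. If $\mu$ has a finite first moment and the walk it induces on $\Gamma$ is transient, then almost every trajectory of that walk converges to an end of $\Gamma$.
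\end{thm}

The measure need not be symmetric, and its support need not generate $G$. When the support is finite the theorem is immediate: the difficulty is that long jumps can carry the walk across a finite set without bringing it close to that set. Woess~\cite[Theorem~21.16]{woess} gives the same conclusion for uniformly irreducible chains with a uniform first moment and spectral radius less than $1$. Stankov shows that, for general chains, transience cannot replace the spectral condition. He applies Theorem~\ref{main} to the action of Thompson's group $F$ on the dyadic numbers, extending results of Kaimanovich~\cite{kaimF} and Mishchenko~\cite{mish} on non-triviality of the Poisson boundary. For the simple walk, that boundary has since been identified by M\"onch~\cite{monch}.

The only earlier proof of Theorem~\ref{main} that we know is the original one~\cite[Section~3]{stankov}, which its author compares with an argument of Kaimanovich for lamplighter groups~\cite[Theorem~3.3]{kaim91}. It starts by observing that an element $g$ carries only $O(|g|)$ points across a given finite set, and it ends with the Borel--Cantelli lemma. We keep these two steps. Between them, it relies on four facts about the Green function $\mathcal G$ of the walk started at $o$:
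\begin{itemize}
\item the Markov property bounds the expected number of crossings by $\sum_x\mathcal G(o,x)f(x)$, for an auxiliary function $f\in\ell^1(X)$;
\item $\mathcal G(o,x)=\check{\mathcal G}(x,o)$, where $\check{\mathcal G}$ is the Green function of the reversed walk;
\item $\check{\mathcal G}(x,o)\leq\check{\mathcal G}(o,o)$, by stopping the reversed walk when it reaches $o$;
\item transience makes $\check{\mathcal G}(o,o)=\mathcal G(o,o)$ finite.
\end{itemize}
We need none of these. In their place we use a shift of time and one deterministic remark. Release a particle from $o$ at every time, and move all the particles by the same increments. Then \emph{two particles that visit $o$ the same finite number of times never meet}.

Devices of this kind are familiar elsewhere. Trajectories issued from one state at all times form the bridge Doeblin graph of a Markov chain; see Baccelli, Haji-Mirsadeghi and Khaniha~\cite{bhk}. Meetings of our particles correspond to repetitions in the inverted orbit, whose relation to returns of the walk is used by Amir and Vir\'ag~\cite[Section~2]{av}. Shifting events in time to make them disjoint is the classical idea behind Poincar\'e's recurrence theorem and Kac's formula~\cite{kac}, and is an elementary case of mass transport~\cite[Chapter~8]{lp}. Our contribution is to show that this idea suffices for Theorem~\ref{main}. No result from these works is used below.

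Since independence plays no part in the proof, we also obtain the theorem for stationary increments (Theorem~\ref{stat}). In that setting a transient walk can have an infinite Green function (Example~\ref{green}).

\section{Preliminaries}

We write $|g|$ for the length of a shortest word in $S\cup S^{-1}$ representing $g$. The \textit{first moment} of $\mu$ is $M=\sum_g|g|\mu(g)$. Let $h_0,h_1,\dots$ be independent with law $\mu$. The \textit{induced walk} from a point $o\in X$ is
$$x_0=o,\qquad x_{n+1}=x_n.h_n.$$
It is \textit{transient} if almost surely it visits each point finitely many times. We will use this only for the point $o$.

Fix finite sets $K_1\subseteq K_2\subseteq\cdots$ whose union is the countable set $X$.

\begin{defi}\label{end}
An end of $\Gamma$ is a choice, for each $i$, of an infinite component $U_i$ of $\Gamma\setminus K_i$, with $U_{i+1}\subseteq U_i$. A sequence of vertices converges to this end if each $U_i$ contains all but finitely many of its terms.
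\end{defi}

For $(x_n)$ to converge to an end, it is enough that the following hold for each $K=K_i$:
\begin{equation}\label{avoid}
\text{for all large $n$, some path from $x_n$ to $x_{n+1}$ has no vertex in $K$.}
\end{equation}
Indeed, a tail of the sequence then lies in one component $U_i$ of $\Gamma\setminus K_i$. Any two of these components intersect, so they are nested. They are infinite because no $K_j$ contains a tail of the sequence.

\section{Proof of Theorem~\ref{main}}\label{proofsec}

Fix a finite set $K\subseteq X$. For each $g\in G$ choose a shortest word $g=s_1\cdots s_{|g|}$ and put
$$B(g)=\bigcup_{i=0}^{|g|}K.(s_1\cdots s_i)^{-1}.$$
This set has at most $|K|(|g|+1)$ points, and for $x\notin B(g)$ the path $x,x.s_1,\dots,x.g$ avoids $K$. By~\eqref{avoid}, it suffices to show that almost surely $x_n\in B(h_n)$ for only finitely many $n$.

At each time $m\geq0$ release a particle from $o$, whose position at time $n\geq m$ is $o.h_m\cdots h_{n-1}$. Particle $0$ is our walk. Fix an integer $r\geq1$, and call a particle \textit{marked} if it is at $o$ exactly $r$ times in its whole life, counting its release.

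\emph{Two marked particles are never at the same vertex at the same time.} Suppose that particles $m<m'$ meet at time $n\geq m'$. Cancelling $h_{m'}\cdots h_{n-1}$ shows that both were at $o$ at time $m'$, so they travel together from time $m'$ on. Particle $m$ thus makes every visit to $o$ that particle $m'$ makes, and one more at time $m$. They cannot both be marked.

For $m\leq n$, let $A_{m,n}$ be the event that particle $m$ is marked and lies in $B(h_n)$ at time $n$. By the pigeonhole principle, at most $|B(h_n)|$ of the events $A_{0,n},\dots,A_{n,n}$ occur. Also $\Prob(A_{m,n})=\Prob(A_{0,n-m})$, because $(h_m,h_{m+1},\dots)$ has the same law as $(h_0,h_1,\dots)$. Hence, for every $n$,
$$\sum_{j=0}^n\Prob(A_{0,j})=\sum_{m=0}^n\Prob(A_{m,n})\leq\E|B(h_n)|\leq|K|(M+1).$$
By the Borel--Cantelli lemma, almost surely only finitely many of the $A_{0,j}$ occur. In other words, almost every trajectory with exactly $r$ visits to $o$ has $x_j\in B(h_j)$ for only finitely many $j$. By transience, the union over $r\geq1$ covers almost every trajectory. \qed

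\section{Stationary increments}

A random sequence $(h_n)_{n\geq0}$ in $G$ is \textit{stationary} if $(h_1,h_2,\dots)$ has the same law as $(h_0,h_1,\dots)$. We have in fact proved the following statement.

\begin{thm}\label{stat}
Let $(h_n)$ be a stationary sequence in $G$ with $\E|h_0|<\infty$, and let $x_n=o.h_0\cdots h_{n-1}$. Almost surely, either $x_n=o$ for infinitely many $n$, or $(x_n)$ converges to an end of $\Gamma$.
\end{thm}

\begin{proof}
Put $M=\E|h_0|$. Up to its last sentence, Section~\ref{proofsec} uses only that $\E|h_n|=M$ and that the law of the increments is invariant under the shift. Taking the union over $r$ shows that almost every trajectory with finitely many visits to $o$ satisfies~\eqref{avoid} for every $K_i$.
\end{proof}

The bound on the Green function used in the original proof is false in this generality.

\begin{ex}\label{green}
Let $G=\Z$ act on itself by translation, with $S=\{1\}$ and $o=0$. Take a random positive integer $L$ with infinite mean and, given $L$, take $T$ uniform in $\{0,\dots,L-1\}$. Set $h_n=1$ if $n\equiv T\pmod L$, and $h_n=0$ otherwise. This sequence is bounded, and it is stationary because the shift replaces $T$ with $T-1$ modulo $L$. The walk visits $0$ exactly $T+1$ times. This number is always finite, but its mean is $(\E L+1)/2=\infty$.
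\end{ex}

\end{document}
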